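\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pt}{[\mathrm{pt}]}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}

\newtheorem{thm}{Theorem}[section]
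\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Zero-Cycles on Singular Projective Varieties Which Vanish in $K$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the cycle class map from the Levine--Weibel Chow group of zero-cycles to $K_0$ fails to be injective for projective varieties, over every algebraically closed field and in every dimension $d\geq 3$. In characteristic zero the kernel can contain an element of order $(d-1)!$, so Levine's bound on its exponent is optimal. In characteristic $p$ we realize the prime-to-$p$ part of this bound, and we find $p$-torsion in the kernel using symmetric powers of a cuspidal curve.
\end{abstract}

\tableofcontents

\section{Introduction}
The aim of this paper is to decide whether a zero-cycle on a singular projective variety is determined by its class in $K$-theory. Fix an algebraically closed field $k$. By a variety we mean a reduced, equidimensional, separated scheme of finite type over $k$. For a quasi-projective variety $X$ of dimension $d$, Levine and Weibel \cite{LW} defined a Chow group $\CH_0(X)$, generated by the closed points of the regular locus, and a cycle class map
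\[\cyc:\CH_0(X)\to K_0(X),\qquad x\mapsto [\OO_x].\]
By Levine's Riemann--Roch theorem the kernel is killed by $(d-1)!$; see \cite{LevU, Lev87}, and also the recent paper \cite{Lev26}. In particular $\cyc$ is injective for $d\leq 2$. It is injective in all dimensions when $X$ is affine \cite{Kri}, and when $X$ is projective and regular in codimension one (\cite{Lev87} in characteristic zero, \cite[Section 4]{GK} in general). The remaining projective case is that of singularities along a divisor. In characteristic zero, injectivity for all reduced projective schemes is asserted in \cite[Proposition 3.15]{BK}. We show that this assertion fails in every dimension $d\geq 3$, and by as much as Levine's bound allows.

For a positive integer $a$, write $a_k$ for the largest divisor of $a$ which is invertible in $k$.

\begin{thm}\label{thm: tame}
For every $d\geq 3$ there is an integral projective variety $X$ of dimension $d$ over $k$ such that the kernel of $\cyc:\CH_0(X)\to K_0(X)$ contains an element of order exactly $((d-1)!)_k$. In characteristic zero this order is $(d-1)!$.
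\end{thm}

These varieties are made by gluing divisors together. We compare the $K$-theory before and after gluing by descent with finite coefficients, and we detect the zero-cycle by evaluating a rational function on it. A reader who wants just one counterexample will find an explicit threefold, with four components and smooth normalization, in Subsection~\ref{ssec: threefold}.

\begin{rem}
Over $\CC$ the torsion of $\CH_0(X)$ injects into the generalized Albanese variety for every projective $X$, by Biswas and Srinivas \cite{BS}. There is no conflict between this and Theorem~\ref{thm: tame}. The top Chern class of $\cyc(z)$ recovers only $\pm(d-1)!\,z$, so it need not determine the Albanese image of a torsion cycle $z$.
\end{rem}

Theorem~\ref{thm: tame} says nothing about $p$-torsion in characteristic $p$, and so gives no threefold counterexample when $p=2$. The descent statement we use fails with $p$-torsion coefficients, and $k^\times$ has no $p$-torsion with which to detect a cycle. For this case we use cusps.

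\begin{thm}\label{thm: wild}
Suppose $k$ has characteristic $p>0$, let $d\geq p+1$, and let $E$ be the cuspidal cubic curve. For the integral projective variety
\[X=\Sym^p(E)\times E\times \PP^{d-p-1}\]
the kernel of $\cyc:\CH_0(X)\to K_0(X)$ contains an element of order $p$.
\end{thm}

Together with Levine's upper bound these theorems determine which primes can occur.

\begin{cor}\label{cor: exponent}
Let $e(k,d)$ be the least positive integer which kills the kernel of $\cyc$ for all projective varieties of dimension $d\geq 1$ over $k$. A prime $\ell$ divides $e(k,d)$ if and only if $\ell<d$. If $k$ has characteristic zero, or has characteristic $p$ and $d\leq 2p$, then
\[e(k,d)=(d-1)!.\]
\end{cor}

\begin{rem}
In characteristic $p$ with $d>2p$ we do not determine the exact power of $p$ dividing $e(k,d)$.
\end{rem}

\begin{rem}
Binda and Krishna \cite{BK} define a quotient of $\CH_0(X)$, the lci Chow group, through which $\cyc$ factors. Both theorems hold for that group as well, see Remark~\ref{rem: lci}.
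\end{rem}

\section{The evaluation maps}\label{sec: evaluation}

This section provides our two ways of showing that a zero-cycle is nonzero. They correspond to the toric and the unipotent parts of the generalized Albanese variety of \cite{ESV}; see also \cite{BVS} for the toric part. We give direct proofs which work in all characteristics.

We first recall the definition of $\CH_0(X)$. Write $k(X)$ for the total ring of fractions of a variety $X$. A \emph{Cartier curve} on $X$ is a reduced closed curve $C\subseteq X$ which has no component in $X_\sing$ and whose ideal is generated by a regular sequence at each point of $C\cap X_\sing$. The group $\CH_0(X)$ is the free abelian group on the closed points of $X_\reg$ modulo the cycles $\dv(h)$, where $C$ is a Cartier curve and $h\in k(C)^\times$ is a unit of $\OO_{C,x}$ for all $x\in C\cap X_\sing$. Allowing nonreduced curves gives the same group \cite[Lemma 1.3]{ESV}. Throughout, $\dv$ and $\ord$ are taken in the sense of Weil divisors \cite[Chapter 1]{Ful} and are summed over irreducible components.

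\subsection{The multiplicative evaluation map}

\begin{lem}\label{lem: order}
Let $V$ be a variety of dimension $d$, let $q\in V$ be a closed point, and put $A=\OO_{V,q}$. Suppose that $\mathbf{x}=(x_1,\ldots,x_{d-1})$ generates the ideal in $A$ of a reduced curve $C$ through $q$, and that $g\in k(V)^\times$ is a unit at the generic points of $C$. Then
\[\ord_q(g|_C)=\sum_{\pp}\ord_\pp(g)\,e(\mathbf{x};A/\pp),\]
where $\pp$ runs over the height one primes of $A$ with $\ord_\pp(g)\neq 0$ and $e$ is the Hilbert--Samuel multiplicity.
\end{lem}
\begin{proof}
By prime avoidance we may write $g=a/b$, with $a,b\in A$ nonzero divisors which vanish on no component of $C$ through $q$. Both sides are additive, so we may assume that $g=a$ and that $a$ is not a unit. Then $(\mathbf{x},a)$ is a system of parameters. The associativity formula \cite[(24.7)]{Nag} computes its multiplicity in two ways:
\[\sum_{\qq}e(\mathbf{x};A_\qq)\,e(a;A/\qq)=e(\mathbf{x},a;A)=\sum_{\pp}e(a;A_\pp)\,e(\mathbf{x};A/\pp).\]
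Here $\qq$ runs over the primes minimal over $(\mathbf{x})$, and $\pp$ over those minimal over $(a)$. Since $C$ is reduced we have $e(\mathbf{x};A_\qq)=1$, so the left side is $\ord_q(a|_C)$. On the right, $e(a;A_\pp)=\ord_\pp(a)$.
\end{proof}

We use Weil reciprocity \cite[Chapter III]{Ser} in the following form, obtained by passing to the normalization. Let $C$ be a reduced projective curve and let $g,h\in k(C)^\times$. Suppose there is a finite set $\Sigma\subset C$ such that $h$ is a unit at the points of $\Sigma$ and $g$ is a unit at all other points. Then
\begin{equation}\label{eqn: reciprocity}
\prod_{q\notin\Sigma}g(q)^{\ord_q(h)}=\prod_{q\in \Sigma}h(q)^{\ord_q(g)}.
\end{equation}

\begin{prop}\label{prop: multiplicative}
Let $X$ be a projective variety and let $g\in k(X)^\times$ satisfy $\dv(g)=0$. Then $g$ is a unit on $X_\reg$, and $\sum n_ix_i\mapsto \prod g(x_i)^{n_i}$ defines a homomorphism $g:\CH_0(X)\to k^\times$.
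\end{prop}
\begin{proof}
The first claim holds because $X_\reg$ is normal. Let $(C,h)$ define a relation and put $\Sigma=C\cap X_\sing$. By Lemma~\ref{lem: order} we have $\ord_q(g|_C)=0$ for all $q\in\Sigma$. Thus $g(\dv(h))=1$ by \eqref{eqn: reciprocity}.
\end{proof}

\subsection{The additive evaluation map}

\begin{prop}\label{prop: additive}
Let $X$ be an integral projective variety of dimension $d$ whose normalization $\widetilde{X}$ is smooth. Let $f\in k(X)$ have at most simple poles on $\widetilde{X}$. Suppose that for every open $U\subseteq X$ and all $a_1,\ldots,a_d\in \OO_X(U)$ the form $f\,da_1\wedge\cdots\wedge da_d$ is regular on the preimage of $U$ in $\widetilde{X}$. Then $f$ is regular on $X_\reg$, and $\sum n_ix_i\mapsto \sum n_if(x_i)$ defines a homomorphism $f:\CH_0(X)\to k$.
\end{prop}
\begin{proof}
For the first claim take the $a_i$ to be local coordinates. Now let $(C,h)$ define a relation. By the residue theorem for $f\,dh/h$ on the normalization of $C$, it suffices to prove that
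\begin{equation}\label{eqn: residues}
\sum_{\beta}\Res_\beta(f\,dh/h)=0
\end{equation}
for each $x\in C\cap X_\sing$ and each $q\in\widetilde{X}$ over $x$. Here $\beta$ runs over the branches of $C$ at $x$ whose lift to $\widetilde{X}$ passes through $q$.

Choose a nonzero divisor $\tau_0$ in the maximal ideal of $\OO_{C,x}$. For general $c\in k$ both $1+c\tau_0$ and $h(1+c\tau_0)$ are nonconstant on every component of $C$ through $x$. Since the left side of \eqref{eqn: residues} is additive in $h$, we may assume that $h-h(x)$ is a nonzero divisor of $\OO_{C,x}$. Lift it to $\tau\in \OO_{X,x}$, and let $x_1,\ldots,x_{d-1}$ be equations for $C$ at $x$. The regular local ring $R=\widehat{\OO}_{\widetilde{X},q}$ is then finite and free over $Q=k[[x_1,\ldots,x_{d-1},\tau]]$.

We claim that the trace $\Tr(f)\in \operatorname{Frac}(Q)$ lies in $Q$. This can be checked at each height one prime $(\varpi)$ of $Q$; let $\kappa$ be its residue field. The polar divisor of $f$ stays reduced after completion, so $\varpi f\in R\otimes_Q Q_{(\varpi)}$. Write $R\otimes_Q\kappa=\prod_\pp B_\pp$, with one local factor for each prime $\pp$ of $R$ over $(\varpi)$. If $f$ is regular at $\pp$, then $\varpi f$ is zero in $B_\pp$. If $f$ has a pole at $\pp$, then by hypothesis the Jacobian determinant of $(x_1,\ldots,x_{d-1},\tau)$ lies in $\pp$, so $B_\pp$ is not \'etale over $\kappa$. There are then two possibilities. Either $\varpi$ vanishes to order at least two at $\pp$, in which case $\varpi f$ is nilpotent in $B_\pp$, or $B_\pp$ is an inseparable field extension of $\kappa$. In all cases the trace of $\varpi f$ from $B_\pp$ to $\kappa$ is zero. Hence $\Tr(\varpi f)\in\varpi Q_{(\varpi)}$, which proves the claim.

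Next let $\qq=(x_1,\ldots,x_{d-1})\subset Q$. The generic points of $C$ lie in $X_\reg$ and $C$ is reduced. Therefore $f\in R\otimes_QQ_\qq$, and $R\otimes_Q k((\tau))$ is the product of the complete fields $K_\beta$ of our branches. Reducing the claim modulo $\qq$ shows that
\[F:=\sum_\beta\Tr_{K_\beta/k((\tau))}(f)\]
lies in $k[[\tau]]$. By the trace formula for residues \cite{Tate}, the left side of \eqref{eqn: residues} is the residue of the regular form $F\,d\tau/(h(x)+\tau)$, and so it vanishes.
\end{proof}

\begin{rem}\label{rem: lci}
The relations in the lci Chow group come from finite maps $C\to X$ of reduced curves which are local complete intersection morphisms over $X_\sing$ and send no component into $X_\sing$. Such a curve embeds as a Cartier curve in some $X\times\PP^r$. The hypotheses of both propositions are preserved by pulling back to $X\times \PP^r$, so both evaluation maps factor through the lci Chow group. All our lower bounds on orders come from these maps.
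\end{rem}

\section{The gluing squares}\label{sec: gluing}

Here we reduce the construction of a cycle in the kernel of $\cyc$ to a congruence in the $K_0$ of smooth varieties.

Let $W$ be a projective variety, let $\Gamma\subset W$ be a nowhere dense reduced closed subscheme, and let $\rho:\Gamma\to Y$ be a finite surjection onto a reduced projective scheme. By \cite[Th\'eor\`eme 5.4]{Fer} there is a pushout square of schemes
\begin{equation}\label{eqn: gluing square}
\begin{tikzcd}
\Gamma\arrow[r,hook]\arrow[d,"\rho"'] & W\arrow[d,"\pi"]\\
Y\arrow[r,hook] & X
\end{tikzcd}
\end{equation}
which is also cartesian. The map $\pi$ is finite and is an isomorphism over $X\setminus Y$, the scheme $X$ is a proper variety, and the sequence
\begin{equation}\label{eqn: Milnor sequence}
0\to \OO_X\to \pi_*\OO_W\oplus\OO_Y\to \rho_*\OO_\Gamma\to 0
\end{equation}
is exact. We call \eqref{eqn: gluing square} a \emph{gluing square}. By Milnor patching \cite[Section 2]{Mil}, a line bundle on $X$ is the same as a pair of line bundles on $W$ and $Y$ with an isomorphism between their pullbacks to $\Gamma$. Ampleness descends along finite surjections. So $X$ is projective as soon as some ample line bundle on $W$ restricts on $\Gamma$ to the pullback of a line bundle on $Y$.

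Write $K$ for nonconnective $K$-theory. We need the following descent statement.

\begin{thm}[Weibel]\label{thm: descent}
If $N$ is invertible in $k$, then $K(-;\ZZ/N)$ sends a gluing square to a pullback square of spectra.
\end{thm}

Over an affine open subset of $X$ this is excision for homotopy $K$-theory together with the equivalence $K(-;\ZZ/N)\simeq KH(-;\ZZ/N)$ \cite[Theorem 2.1 and Proposition 1.6]{Wei}. The global statement follows by Zariski descent \cite[Theorem 8.1]{TT}.

\begin{prop}\label{prop: criterion}
Consider a gluing square with $X$ projective of dimension $d\geq 2$, with $\Gamma$ and $Y$ smooth of pure dimension $d-1$, and with $\rho$ generically \'etale. Assume that on each component $\Gamma_i$ of $\Gamma$ all closed points have the same class $\pt\in K_0(\Gamma_i)$. Let $N$ be invertible in $k$ and let $\omega\in k^\times$ satisfy $\omega^N=1$. Suppose we are given
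\begin{enumerate}
\item a function $g\in k(W)^\times=k(X)^\times$ with divisor $\sum\lambda_i\Gamma_i$ on $W$, such that $\rho_*(\sum\lambda_i\Gamma_i)=0$;
\item classes $\xi\in K_0(W)$ and $\eta\in K_0(Y)$ and integers $c_i$ such that, for all $i$,
\[\xi|_{\Gamma_i}-(\rho^*\eta)|_{\Gamma_i}\equiv c_i\pt \pmod{NK_0(\Gamma_i)}.\]
\end{enumerate}
Then there is a class $z\in\CH_0(X)$ with
\[\cyc(z)=0\qquad\text{and}\qquad g(z)=\prod_i\omega^{\lambda_ic_i}.\]
Moreover $ez=0$ for every integer $e$ such that $\omega^{ec_i}=1$ for all $i$.
\end{prop}
\begin{proof}
By (1) the divisor of $g$ on $X$ is zero, so Proposition~\ref{prop: multiplicative} gives meaning to $g(z)$.

Step One: cutting down to a curve. Embed $X$ in a projective space and choose $d-1$ general hyperplanes. Let $C_X$, $C_W$, $C_Y$ and $C_\Gamma$ be the subschemes they cut out in the four corners of the square. By Bertini's theorems \cite[Th\'eor\`eme 6.3]{Jou}, the successive sections of $X$ are reduced, those of $Y$ are smooth, and all have the expected dimension. Furthermore $C_X$ has no component in $X_\sing\cup Y$, and $\rho$ is \'etale over $C_Y$. Thus $C_X$ is a Cartier curve, the schemes $C_Y$ and $C_\Gamma$ are finite and reduced, and $C_\Gamma$ meets every $\Gamma_i$.

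The equations of the hyperplanes form a regular sequence on $\OO_X$ and on $\OO_Y$. They also do so on $\OO_\Gamma$, because $\rho$ is flat, and hence on $\OO_W$ by \eqref{eqn: Milnor sequence}. It follows that \eqref{eqn: Milnor sequence} stays exact on restriction to $C_X$. If $a$ is a nilpotent section of $\pi_*\OO_{C_W}$, then it vanishes on $C_\Gamma$, so $(a,0)$ is a nilpotent section of $\OO_{C_X}$ and $a=0$. Hence $C_W$ is a reduced curve, and $C_X$ is obtained from it by gluing along $C_\Gamma\to C_Y$.

Step Two: the cycle and its value. Choose points $y_i\in C_\Gamma\cap\Gamma_i$. Let $u\in\OO(C_\Gamma)^\times$ take the value $\omega^{c_i}$ at $y_i$ and the value $1$ at all other points. Let $\Sigma\subset C_W$ be the finite set of points lying over $X_\sing\cup Y\cup (C_X)_\sing$. By the Chinese remainder theorem there is an $h\in k(C_W)^\times$ which is a unit at all points of $\Sigma$ and restricts to $u$ on $C_\Gamma$. Put $z=\dv(h)$. It is supported off $\Sigma$, so we may regard it as a cycle on $C_X$ whose points are regular on both $C_X$ and $X$.

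If $u^e=1$, then $h^e$ is a unit on $C_X$ at the points of $\pi(\Sigma)$, and so $ez=0$ in $\CH_0(X)$. Since $C_\Gamma$ is reduced, Lemma~\ref{lem: order} applied to $W$ shows that $\ord_q(g|_{C_W})$ is $\lambda_i$ for $q\in C_\Gamma\cap\Gamma_i$ and is zero for $q\notin C_\Gamma$. Reciprocity \eqref{eqn: reciprocity} on $C_W$ now gives $g(z)=\prod_i\omega^{\lambda_ic_i}$.

Step Three: a lift of $z$ to finite coefficients. Let $b:K_j(-;\ZZ/N)\to K_{j-1}(-)$ be the Bockstein. As $K_2(k)$ is divisible, $b$ identifies $K_2(k;\ZZ/N)$ with $\mu_N(k)$. Let $\beta$ correspond to $\omega$, so that $N\beta=0$. Let $\tilde{u}\in K_2(C_\Gamma;\ZZ/N)$ be $c_i\beta$ at $y_i$ and zero elsewhere, so that $b(\tilde{u})=u$. Using the boundary map supplied by Theorem~\ref{thm: descent}, define
\[\theta=\partial(\tilde{u})\in K_1(C_X;\ZZ/N).\]
We claim that $b(\theta)$ is, up to sign, the class $[\OO_{C_X}(z)]-1$ of $z$ in $K_0(C_X)$.

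To see this, consider the map of spectra
\[\kappa:K(C_X)\to F:=K(C_W)\times_{K(C_\Gamma)}K(C_Y).\]
The Bockstein commutes with boundary maps up to sign, so $\kappa(b(\theta))=\pm\partial(u)$ in $\pi_0F$. The line bundle $\OO_{C_X}(z)$ is trivialized by $h^{-1}$ on $C_W$ and by $1$ on $C_Y$, and these trivializations differ by $u$ on $C_\Gamma$. Therefore $\kappa([\OO_{C_X}(z)]-1)=\pm\partial(u)$ as well. It remains to note that $\kappa$ is injective on $\pi_0$. A class in $K_0$ of a curve is determined by its rank and determinant. The rank clearly factors through $\pi_0F$. So does the determinant, since it is a natural map from the $K$-theory space to the groupoid of line bundles, and that groupoid sends gluing squares to pullbacks by Milnor patching. This proves the claim.

Step Four: vanishing on $X$. By Step One the inclusion $\iota:C_X\to X$ is a regular immersion which is Tor-independent of $W$, $Y$ and $\Gamma$. By base change \cite[Proposition 3.18]{TT}, pushing forward gives a map from the square of $K$-theory spectra for $C_X$ to the one for $X$. Thus $\iota_*\theta=\partial(\iota_*\tilde{u})$ in the exact sequence
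\[K_2(W;\ZZ/N)\oplus K_2(Y;\ZZ/N)\to K_2(\Gamma;\ZZ/N)\xrightarrow{\partial}K_1(X;\ZZ/N).\]
By the projection formula the component of $\iota_*\tilde{u}$ on $\Gamma_i$ is $c_i\pt\cdot\beta$. Since $N\beta=0$, hypothesis (2) says that $\iota_*\tilde{u}$ is the image of $(\xi\cdot\beta,\eta\cdot\beta)$. Hence $\iota_*\theta=0$, and $\cyc(z)=\pm b(\iota_*\theta)=0$.
\end{proof}

\section{The computation away from the characteristic}\label{sec: tame}

We now produce input for Proposition~\ref{prop: criterion}. Subsection~\ref{ssec: threefold} gives a small example, which is not needed later. For the general case, Subsection~\ref{ssec: congruences} constructs the class $\xi$ and Subsection~\ref{ssec: cycle} constructs the divisor $\sum\lambda_i\Gamma_i$. Subsection~\ref{ssec: linkage} then finds an integral variety on which this divisor is principal.

\subsection{An explicit threefold}\label{ssec: threefold}

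Assume that $2$ is invertible in $k$. Choose a smooth cubic and a line in $\PP^2$ which meet in three distinct points, and let $T$ be the blow-up of these points. Projection from the $i$th point gives a map $T\to\PP^1$; let $L_i$ be the pullback of $\OO(1)$. The strict transform $B$ of the cubic satisfies $\OO(B)=L_1L_2L_3$ and $B^2=6$. We use four double covers $Z_i\to T$.

For $i=1,2,3$ let $Z_i$ be the base change of the $i$th projection along a double cover $\PP^1\to\PP^1$ branched at two general points. Since $[\OO(2)]=2[\OO(1)]-1$ on $\PP^1$, we have
\begin{equation}\label{eqn: first three}
[L_i]\equiv 1\pmod{2K_0(Z_i)}.
\end{equation}
Let $Z_4$ be the double cover branched along the strict transforms of the line and the cubic. These curves are smooth and disjoint, and their sum is divisible by $2$ in the Picard group. All four surfaces are smooth and are fibered in rational curves over $\PP^1$. They are therefore rational, and each has a well defined class $\pt$. On $Z_4$ the curve $B$ pulls back to $2D$ with $D^2=3$. Hence
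\begin{equation}\label{eqn: fourth}
[L_1L_2L_3]-1=2([\OO(D)]-1)+([\OO(D)]-1)^2\equiv\pt\pmod{2K_0(Z_4)}.
\end{equation}

Put $W=\coprod_{i=1}^4Z_i\times\PP^1$. Let $Y$ be the disjoint union of four copies $T_0,\ldots,T_3$ of $T$, and set $T_4=T_0$. Let $X$ be the result of gluing along the double covers $Z_i\times\{0\}\to T_{i-1}$ and $Z_i\times\{\infty\}\to T_i$. An ample line bundle pulled back from $T\times\PP^1$ descends to $X$, so $X$ is a projective threefold.

\begin{prop}
For this threefold the kernel of $\cyc$ contains an element of order $2$.
\end{prop}
\begin{proof}
Let $g$ be the coordinate of $\PP^1$ on each component of $W$. Its divisor pushes forward to $2\sum_i(T_{i-1}-T_i)=0$. Let $\eta$ be the class $\eta_j=[L_1\cdots L_j]$ on $T_j$ for $0\leq j\leq 3$, and let $\xi$ be the pullback of $\eta_{i-1}$ on $Z_i\times\PP^1$. Then $\xi-\rho^*\eta$ is zero on each $Z_i\times\{0\}$. Modulo $2$ it is zero on $Z_i\times\{\infty\}$ for $i\leq 3$ by \eqref{eqn: first three}, and it is $\pt$ on $Z_4\times\{\infty\}$ by \eqref{eqn: fourth}. Proposition~\ref{prop: criterion} with $N=2$ and $\omega=-1$ gives a class $z$ with $2z=0$, $\cyc(z)=0$ and $g(z)=-1$.
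\end{proof}

\subsection{Congruences on projective space}\label{ssec: congruences}

For the rest of this section fix $n\geq 2$, and let $k$ have any characteristic. The Chern character identifies $K_0(\PP^n)$ with a lattice of full rank in $\QQ[H]/(H^{n+1})$. Choose a positive integer $\delta$ such that $\delta H^r/r!$ lies in this lattice for $1\leq r\leq n-1$, and set
\[m=n!\,\delta,\qquad M=\delta m^{n-1}.\]
Then $n!$ divides $M$, and $m^n=n!\,M$. For $1\leq r\leq n-1$ there is a class $\xi_r\in K_0(\PP^n)$ with
\[\ch(\xi_r)=\frac{M}{m^r}\cdot\frac{H^r}{r!}.\]
Put $\xi=\xi_1+\cdots+\xi_{n-1}$. For $a\geq 1$ let $\phi_a:\PP^n\to\PP^n$ raise the coordinates to the $a$th power, and let $\phi_0$ be a constant map.

\begin{lem}\label{lem: congruences}
The following congruences hold modulo $MK_0(\PP^n)$:
\begin{enumerate}
\item $\phi_{a+M}^*\xi-\phi_a^*\xi\equiv 0$ for all $a\geq 0$;
\item $\phi_m^*\xi-\phi_0^*\xi\equiv-(M/n!)\pt$.
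\end{enumerate}
\end{lem}
\begin{proof}
Since $\phi_a^*H=aH$, we have $\phi_a^*\xi=\sum_ra^r\xi_r$. This gives (1) and shows that $\phi_0^*\xi=0$. For (2) we compute
\[\ch(\phi_m^*\xi)=M\sum_{r=1}^{n-1}\frac{H^r}{r!}=M(\exp(H)-1)-\frac{M}{n!}H^n.\]
Therefore $\phi_m^*\xi=M([\OO(1)]-1)-(M/n!)\pt$.
\end{proof}

\subsection{A rationally trivial cycle}\label{ssec: cycle}

For $0\leq i\leq n$ define integers $a_i$, $a_i'$ and $\mu_i$ by
\[(a_i,a_i',\mu_i)=\begin{cases}
\left(i+M,\ i,\ (-1)^{n-i}\binom{n-1}{i}\right) & \text{if } i<n,\\[2pt]
(m,\ 0,\ 1) & \text{if } i=n.
\end{cases}\]
For $1\leq j\leq n$ put $\nu_j=(-1)^{j-1}\binom{n}{j}$. Fix an integer $s$ larger than all the $a_i$.

\begin{lem}\label{lem: identity}
We have $\sum_j\nu_j=1$, and for $0\leq r\leq n$ we have
\[\sum_{i,j}\mu_i\nu_j\left(a_i^r-(a_i')^r\right)(js)^{n-r}=0,\]
with the convention $0^0=1$.
\end{lem}
\begin{proof}
The $n$th finite difference of a polynomial of degree less than $n$ vanishes. This gives $\sum_j\nu_j=1$ and $\sum_j\nu_jj^{n-r}=0$ for $0<r<n$, which settles those values of $r$. For $r=0$ every term is zero. For $r=n$, the polynomial $(x+M)^n-x^n$ has degree $n-1$ and leading coefficient $nM$, so its $(n-1)$st finite difference is $n!\,M$. Hence
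\[\sum_i\mu_i\left(a_i^n-(a_i')^n\right)=-n!\,M+m^n=0.\qedhere\]
\end{proof}

Let $P=\PP^n\times\PP^R$ with $R$ large. For each pair $(i,j)$ we embed two copies $\Gamma_{ij}$ and $\Gamma'_{ij}$ of $\PP^n$ in $P$. The first is embedded by $\phi_{a_i}$ and the Veronese embedding of degree $js-a_i$. The second is embedded by $\phi_{a'_i}$ and the Veronese embedding of degree $js-a'_i$. We place the Veronese varieties in pairwise disjoint linear subspaces of $\PP^R$, so that all these copies are disjoint. Note that $\OO(1,1)$ restricts to $\OO(js)$ on both $\Gamma_{ij}$ and $\Gamma_{ij}'$. This is what will make the glued variety projective.

\begin{cor}\label{cor: trivial cycle}
The cycle $\gamma=\sum_{i,j}\mu_i\nu_j(\Gamma_{ij}-\Gamma'_{ij})$ is rationally equivalent to zero on $P$.
\end{cor}
\begin{proof}
Let $H_1$ and $H_2$ be the two hyperplane classes. The classes $H_1^r(H_1+H_2)^{n-r}$ for $0\leq r\leq n$ span $\CH^n(P)$, and by Lemma~\ref{lem: identity} they all have degree zero on $\gamma$. Numerical and rational equivalence agree on $P$.
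\end{proof}

\subsection{Rational equivalence on a single subvariety}\label{ssec: linkage}

The next lemma is proved by a standard linkage argument.

\begin{lem}\label{lem: linkage}
Let $P$ be a smooth connected projective variety, and let $\gamma$ be a nonzero $n$-cycle on $P$ which is rationally equivalent to zero. Then there are an integral closed subvariety $W\subseteq P$ of dimension $n+1$ and a function $g\in k(W)^\times$ with $\dv(g)=\gamma$.
\end{lem}
\begin{proof}
Write $\gamma=\sum\dv(g_i)$, where the $g_i$ are nonconstant functions on distinct integral subvarieties of dimension $n+1$. Let $V_i\subset P\times\PP^1$ be the closure of the graph of $g_i$. Let $t$ be the coordinate on $\PP^1$ and $\mathrm{pr}$ the projection to $P$. Then $\gamma=\sum\mathrm{pr}_*\dv(t|_{V_i})$.

Let $G$ be the nodal curve obtained from $\PP^1$ by identifying $0$ and $\infty$. Let $V\subset P\times G$ be the union of the images of the $V_i$, with its reduced structure. Twist the ideal sheaf of $V$ by a line bundle so ample that the twist is globally generated and its sections embed the complement of $V$. Let $Z$ be the zero scheme of $\dim(P)-n$ general sections. It has the following properties.
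\begin{enumerate}
\item The fiber of $Z$ over the node has dimension at most $n$. Indeed, this holds for $V$, and the sections have no base points off $V$.
\item The schemes $Z$ and $V$ agree at the generic points of $V$. Indeed, the local rings of $P\times G$ at those points are regular of dimension $\dim(P)-n$.
\item The intersection of $Z$ with $(P\times\mathbb{G}_m)\setminus V$ is integral of dimension $n+1$, by Bertini's theorems \cite[Th\'eor\`eme 6.3]{Jou}.
\end{enumerate}
Let $\widetilde{Z}\subset P\times\PP^1$ be the preimage of $Z$. Its components have dimension at least $n+1$, so by (1) none of them lies over $0$ or $\infty$. By (2) and (3), $\widetilde{Z}$ is a local complete intersection of pure dimension $n+1$ with fundamental cycle $\sum V_i+V'$, where $V'$ is integral. Its fibers over $0$ and $\infty$ are Cartier divisors on it, and they are equal as subschemes of $P$. By \cite[Lemma 1.7.2]{Ful} we obtain
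\[\gamma+\mathrm{pr}_*\dv(t|_{V'})=0.\]
Since $\gamma\neq0$, it follows from \cite[Proposition 1.4]{Ful} that $W=\mathrm{pr}(V')$ has dimension $n+1$, and that $\gamma$ is the divisor of the norm of $t^{-1}$ from $k(V')$ to $k(W)$.
\end{proof}

\section{Symmetric powers of the cuspidal curve}\label{sec: wild}

In this section $k$ has characteristic $p>0$. We construct a zero-cycle on $\Sym^p(E)$ whose class in $K_0$ is divisible by $p$, and then a function which detects it. The divisibility comes from the congruence $(1-\ell)^p\equiv 1-\ell^p \pmod p$. The same congruence underlies the classical differences between $K$-theory and cohomology for $\ZZ/p\times\ZZ/p$, as in \cite{Ati}.

Let $s$ be a coordinate on the normalization $\PP^1$ of $E$, with the cusp at $s=\infty$, and put $t=1/s$. The local ring at the cusp is $k+t^2\OO_{\PP^1,\infty}$. For $b\in k$ write $[b]$ for the point $s=b$. The quotient $S=\Sym^p(E)$ of $E^p$ by the symmetric group is an integral projective variety with normalization $\Sym^p(\PP^1)=\PP^p$. It contains the open subset $\Sym^p(\Aff^1)=\Aff^p$, which we view as the space of monic polynomials of degree $p$.

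\subsection{A divisible class}

Choose $b_1,\ldots,b_p\in k$ in distinct classes modulo $\mathbb{F}_p$, and define a zero-cycle on $\Aff^p\subset S$ by
\[w=\sum_{\epsilon\in\{0,1\}^p}(-1)^{p-\epsilon_1-\cdots-\epsilon_p}\,\{b_1+\epsilon_1,\ldots,b_p+\epsilon_p\}.\]

\begin{lem}\label{lem: divisible}
The class $\cyc(w)$ lies in $pK_0(S)$, and $p([1]-[0])=0$ in $\CH_0(E)$.
\end{lem}
\begin{proof}
The functions
\[(1-t)^p=1-t^p\qquad\text{and}\qquad\frac{1-(b+1)t}{(1-bt)(1-t)}\]
are congruent to $1$ modulo $t^2$, so they are units at the cusp. Their divisors give the linear equivalences
\begin{equation}\label{eqn: cusp relations}
p([1]-[0])\sim0,\qquad [b+1]-[b]\sim[1]-[0]
\end{equation}
of Cartier divisors on $E$. The first of these is the second claim.

Let $D$ be a Cartier divisor on $E$. Every finite subset of $E$ lies in an affine open set $U$ on which $D$ has a single equation $\psi$, and the sets $\Sym^p(U)$ cover $S$. The symmetric functions $\psi(x_1)\cdots\psi(x_p)$ define a Cartier divisor $H_D$ on $S$. This construction is additive in $D$ and preserves effective and principal divisors. The divisor $H_b:=H_{[b]}$ is supported on the unordered tuples which contain $b$. On $\Aff^p$ it is the hyperplane of polynomials vanishing at $b$.

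For distinct $c_1,\ldots,c_p\in k$ the divisors $H_{c_i}$ meet only at the point $\{c_1,\ldots,c_p\}\in\Aff^p$, and they meet transversally there by the Vandermonde determinant. The Koszul complex then shows that this point has class $\prod_i(1-[\OO(-H_{c_i})])$ in $K_0(S)$. Put $\ell=[\OO(H_0-H_1)]$. By \eqref{eqn: cusp relations} we have $\ell^p=1$ and $[\OO(-H_{b+1})]=\ell\,[\OO(-H_b)]$. Therefore
\[\cyc(w)=\prod_{i=1}^p\left([\OO(-H_{b_i})]-[\OO(-H_{b_i+1})]\right)=(1-\ell)^p\prod_{i=1}^p[\OO(-H_{b_i})],\]
and $(1-\ell)^p\equiv1-\ell^p=0$ modulo $p$.
\end{proof}

\subsection{The product function}

Let $X=S\times E\times\PP^{d-p-1}$, and consider the rational function on $X$ given by
\[f(\{s_1,\ldots,s_p\},s_0,y)=s_0s_1\cdots s_p.\]

\begin{lem}\label{lem: product function}
The function $f$ satisfies the hypotheses of Proposition~\ref{prop: additive}.
\end{lem}
\begin{proof}
The normalization of $X$ is $\widetilde{X}=\PP^p\times\PP^1\times\PP^{d-p-1}$, which is smooth. The function $s_1\cdots s_p$ is a linear coordinate on $\Aff^p$. So the only poles of $f$ are simple poles along two divisors, coming from the hyperplane at infinity of $\PP^p$ and the point at infinity of $\PP^1$. It suffices to show that $da_1\wedge\cdots\wedge da_d$ vanishes at a general point of each of these divisors whenever the $a_i$ are local sections of $\OO_X$.

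At such a point the entries $s_1,\ldots,s_p\in\PP^1$ are distinct, so the map $(\PP^1)^{p+1}\times\PP^{d-p-1}\to\widetilde{X}$ is \'etale over it and we may check the vanishing upstairs. There exactly one of $s_0,\ldots,s_p$ is infinite, say $s_j$, and $t_j=1/s_j$ is one of the local coordinates. Each $a_i$ is pulled back from $E^{p+1}\times\PP^{d-p-1}$, so $\partial a_i/\partial t_j$ vanishes along $t_j=0$. One column of the Jacobian matrix is thus zero at the point.
\end{proof}

\section{Proofs of the main results}\label{sec: final}

It remains to assemble the pieces. Theorem~\ref{thm: tame} uses Sections~\ref{sec: gluing} and~\ref{sec: tame}, and Theorem~\ref{thm: wild} uses Section~\ref{sec: wild}.

\begin{proof}[Proof of Theorem~\ref{thm: tame}]
Put $n=d-1$ and use the notation of Subsections~\ref{ssec: congruences} and~\ref{ssec: cycle}. By Corollary~\ref{cor: trivial cycle} and Lemma~\ref{lem: linkage} there are an integral subvariety $W\subset\PP^n\times\PP^R$ of dimension $d$ and a function $g\in k(W)^\times$ with
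\[\dv(g)=\sum_{i,j}\mu_i\nu_j(\Gamma_{ij}-\Gamma'_{ij}).\]
All the coefficients are nonzero, so $W$ contains $\Gamma=\coprod_{i,j}(\Gamma_{ij}\sqcup\Gamma'_{ij})$. Let $Y=\coprod_{i,j}Y_{ij}$ with $Y_{ij}=\PP^n$, and let $\rho$ map both $\Gamma_{ij}$ and $\Gamma'_{ij}$ identically to $Y_{ij}$. The glued variety $X$ is integral of dimension $d$. It is projective, because $\OO(1,1)$ restricts to $\OO(js)$ on both $\Gamma_{ij}$ and $\Gamma'_{ij}$. Clearly $\rho_*\dv(g)=0$.

We apply Proposition~\ref{prop: criterion} with $N=M_k$ and $\omega$ a primitive $N$th root of unity. On $W$ we take the pullback of $\xi$ along the projection to $\PP^n$, and on $Y_{ij}$ we take $\eta=\phi_{a_i'}^*\xi$. By Lemma~\ref{lem: congruences}, hypothesis (2) holds with coefficient $-M/n!$ on the components $\Gamma_{nj}$ and with coefficient zero on all other components. The root of unity $\zeta=\omega^{-M/n!}$ has order $e=(n!)_k$. We obtain a class $z\in\CH_0(X)$ with $\cyc(z)=0$, with $ez=0$, and with
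\[g(z)=\prod_{j=1}^n\zeta^{\mu_n\nu_j}=\zeta\]
by Lemma~\ref{lem: identity}. So $z$ has order exactly $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: wild}]
Choose a point $o\in\PP^{d-p-1}$ and put
\[z=w\times([1]-[0])\times o\in\CH_0(X).\]
Its class in $K_0(X)$ is the external product of the classes of the three factors. By Lemma~\ref{lem: divisible} the first is divisible by $p$ and the second is killed by $p$. Thus $\cyc(z)=0$.

For each point $y$ in the support of $w$, the curve $\{y\}\times E\times\{o\}$ is a Cartier curve on $X$, and so $pz=0$ by the same lemma. On the other hand, Lemma~\ref{lem: product function} gives a homomorphism $f:\CH_0(X)\to k$, and
\[f(z)=(1-0)\prod_{i=1}^p\bigl((b_i+1)-b_i\bigr)=1.\]
Hence $z$ has order $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: exponent}]
By Levine's theorem $e(k,d)$ divides $(d-1)!$, which settles the cases $d\leq 2$. For $d\geq 3$ it is divisible by $((d-1)!)_k$ by Theorem~\ref{thm: tame}. In characteristic $p<d$ it is also divisible by $p$, by Theorem~\ref{thm: wild}. Both statements follow, since $p^2$ does not divide $(d-1)!$ when $d\leq 2p$.
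\end{proof}

\begin{thebibliography}{BVS01}

\bibitem[Ati61]{Ati} M. F. Atiyah. \emph{Characters and cohomology of finite groups}. Publ. Math. IH\'ES 9 (1961), 23--64.

\bibitem[BVS01]{BVS} L. Barbieri-Viale and V. Srinivas. \emph{Albanese and Picard 1-motives}. M\'em. Soc. Math. Fr. 87 (2001).

\bibitem[BK18]{BK} F. Binda and A. Krishna. \emph{Zero cycles with modulus and zero cycles on singular varieties}. Compos. Math. 154 (2018), 120--187. Numbering as in arXiv:1512.04847.

\bibitem[BS99]{BS} J. Biswas and V. Srinivas. \emph{Roitman's theorem for singular projective varieties}. Compos. Math. 119 (1999), 213--237.

\bibitem[ESV99]{ESV} H. Esnault, V. Srinivas, and E. Viehweg. \emph{The universal regular quotient of the Chow group of points on projective varieties}. Invent. Math. 135 (1999), 595--664.

\bibitem[Fer03]{Fer} D. Ferrand. \emph{Conducteur, descente et pincement}. Bull. Soc. Math. France 131 (2003), 553--585.

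\bibitem[Ful98]{Ful} W. Fulton. \emph{Intersection Theory}. Second edition. Springer, 1998.

\bibitem[GK20]{GK} R. Gupta and A. Krishna. \emph{$K$-theory and 0-cycles on schemes}. J. Algebraic Geom. 29 (2020). arXiv:1803.00837.

\bibitem[Jou83]{Jou} J.-P. Jouanolou. \emph{Th\'eor\`emes de Bertini et applications}. Progr. Math. 42. Birkh\"auser, 1983.

\bibitem[Kri19]{Kri} A. Krishna. \emph{Murthy's conjecture on 0-cycles}. Invent. Math. 217 (2019). arXiv:1511.04221.

\bibitem[Lev]{LevU} M. Levine. \emph{A geometric theory of the Chow ring of a singular variety}. Unpublished manuscript.

\bibitem[Lev87]{Lev87} M. Levine. \emph{Zero-cycles and $K$-theory on singular varieties}. In: Algebraic Geometry, Bowdoin 1985. Proc. Sympos. Pure Math. 46, Part 2. Amer. Math. Soc., 1987, 451--462.

\bibitem[Lev26]{Lev26} M. Levine. \emph{Riemann--Roch for 0-cycles on a singular variety}. 2026. arXiv:2609.32599.

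\bibitem[LW85]{LW} M. Levine and C. Weibel. \emph{Zero cycles and complete intersections on singular varieties}. J. Reine Angew. Math. 359 (1985), 106--120.

\bibitem[Mil71]{Mil} J. Milnor. \emph{Introduction to Algebraic $K$-Theory}. Ann. of Math. Stud. 72. Princeton University Press, 1971.

\bibitem[Nag62]{Nag} M. Nagata. \emph{Local Rings}. Interscience, 1962.

\bibitem[Ser88]{Ser} J.-P. Serre. \emph{Algebraic Groups and Class Fields}. Grad. Texts in Math. 117. Springer, 1988.

\bibitem[Tat68]{Tate} J. Tate. \emph{Residues of differentials on curves}. Ann. Sci. \'Ecole Norm. Sup. (4) 1 (1968), 149--159.

\bibitem[TT90]{TT} R. W. Thomason and T. Trobaugh. \emph{Higher algebraic $K$-theory of schemes and of derived categories}. In: The Grothendieck Festschrift, Vol. III. Birkh\"auser, 1990, 247--435.

\bibitem[Wei89]{Wei} C. Weibel. \emph{Homotopy algebraic $K$-theory}. Contemp. Math. 83 (1989), 461--488.

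\end{thebibliography}
\end{document}
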